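\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title[A simple construction of bubble-sheet ovals]{A simple construction of bubble-sheet ovals in 4d Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Haslhofer's theorem that $S^4$ carries a 1-parameter family of $\mathbb{Z}_2^2\times\mathrm{O}_3$-symmetric $\kappa$-solutions with tangent flow $\mathbb{R}^2\times S^2$ at $-\infty$. In place of a reduced volume and a ratio of widths, we prescribe one number: the maximum over time of the normalized gap between the two lowest Ricci eigenvalues at a single point. This number forces the limit flow to be compact and ancient, determines its tangent flow, and tells the members of the family apart.
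\end{abstract}
\maketitle

\section{Introduction}

Singularities of the Ricci flow are modelled on ancient solutions. The following class, due to Perelman \cite{Per1}, is the one expected near cylindrical singularities.

\begin{definition}[$\kappa$-solution]
An ancient Ricci flow is called a \emph{$\kappa$-solution} if its time-slices are complete and $\kappa$-noncollapsed at every scale, its curvature is bounded on compact time intervals, and it satisfies $\Rm\geq 0$ and $R>0$.
\end{definition}

The first compact example that is not a soliton was Perelman's rotationally symmetric oval \cite{Per2}. Its 4d version has the neck $\mathbb{R}\times S^3$ as tangent flow at $-\infty$. Buttsworth \cite{Butt} found an $\mathrm{O}_2\times\mathrm{O}_3$-symmetric oval on $S^4$; see \cite{DDSZ} for its asymptotics. Haslhofer \cite[Theorem 1.2]{Has} then constructed a 1-parameter family of $\mathbb{Z}_2^2\times\mathrm{O}_3$-symmetric ovals that come from the bubble-sheet $\mathbb{R}^2\times S^2$, and conjectured that they complete the list of 4d $\kappa$-solutions. Recently, Bamler-Lai \cite[Theorem 1.7]{BL} obtained ovals in all dimensions with prescribed values of an invariant that arises from their fine asymptotic analysis of cylindrical flows.\\

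The purpose of this note is to give a simpler proof of Haslhofer's existence theorem. Write points of $S^4\subset\mathbb{R}^2\times\mathbb{R}^3$ as $(x,y)$. The group $G=\mathbb{Z}_2^2\times\mathrm{O}_3$ acts by sign changes of $x_1,x_2$ and by orthogonal maps of $y$. We call the orbit $S=\{x=0\}$ the \emph{central sphere}, and fix a point $p\in S$.

\begin{definition}[Ricci gap]
The \emph{Ricci gap} of a 4-manifold with $R>0$ and Ricci eigenvalues $\lambda_1\leq\lambda_2\leq\lambda_3\leq\lambda_4$ is the scale invariant function
\begin{equation}
\gamma=\frac{3(\lambda_2-\lambda_1)}{R}.
\end{equation}
\end{definition}

Thus $\gamma=1$ on the neck, while $\gamma=0$ on the bubble-sheet, on the round sphere, and on K\"ahler surfaces. We prove Haslhofer's theorem in the following form.

\begin{theorem}[bubble-sheet ovals]\label{thm_ovals}
For every $\mu\in(0,1)$ there is a $G$-invariant $\kappa$-solution $(S^4,g^\mu_t)_{t<0}$, becoming extinct at time $0$, such that
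\begin{equation}\label{eq_max}
\max_{t}\gamma(p,t)=\mu,
\end{equation}
and such that every tangent flow at $-\infty$ is a round shrinking $\mathbb{R}^2\times S^2$. No two of these solutions agree up to diffeomorphism, time shift and parabolic rescaling.
\end{theorem}

As in \cite{Per2,Has}, the ovals are limits of flows that start from long convex hypersurfaces. In \cite{Has}, following constructions for mean curvature flow \cite{HIMW,DH}, the scale is fixed by the reduced volume based at the extinction time, and the shape is fixed by applying the intermediate value theorem to a ratio of widths. One then has to show that both global quantities vary continuously and pass to the limit. One also has to understand the flows at the ends of an open parameter interval, where the initial data degenerate, and to split off two lines from a noncompact limit.\\

Condition \eqref{eq_max} replaces all of these steps. The intermediate value theorem is applied on a closed interval: at one end the gap vanishes by symmetry, and at the other end it is close to $1$ already for the initial metric. Since $\mu>0$, a limit flow is neither round nor K\"ahler. Since $\mu<1$ bounds the gap at \emph{all} times, the limit can neither end in a neck nor come from one. The first fact makes it compact, and the second makes its tangent flow at $-\infty$ a bubble-sheet.\\

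Prescribing Ricci eigenvalues at a point of symmetry is an idea from Lai's construction of steady solitons \cite{Lai}, see also Chan-Lai-Lee \cite{CLL}. What we add is to prescribe the maximum of the gap over the whole lifetime of the flow. As in \cite{Has}, we rely on Hamilton's convergence theorem, Perelman's general estimates, and the splitting theorem for shrinkers of Munteanu-Wang \cite{MW}, and we make no claim of continuity in $\mu$. The conditional canonical neighborhood theorem of \cite{Has} is a separate result and is not discussed here.\\

Section \ref{sec2} introduces the approximating flows and gives the details of the passage to the limit. Section \ref{sec3} contains the new argument and proves Theorem \ref{thm_ovals} (bubble-sheet ovals).

\section{Approximating flows}\label{sec2}

The goal of this section is a compactness statement for an explicit family of flows. For $0<a\leq b\leq 1$, consider the hypersurface $\{F=1\}\subset\mathbb{R}^2\times\mathbb{R}^3$, where
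\begin{equation}
F(x,y)=a\sinh^2x_1+b\sinh^2x_2+|y|^2 .
\end{equation}
By radial projection it defines a $G$-invariant metric $g^{a,b}$ on $S^4$, which has $\Rm>0$ because $\nabla^2F>0$. On the hypersurface we have $|\partial_1F|+|\partial_2F|+|\nabla_yF|\geq 2$, and each derivative of $F$ is bounded independently of $a$ and $b$. Hence the curvature and its derivatives are uniformly bounded.\footnote{This is why we do not use the ellipsoids of \cite{Has}. An ellipsoid with three unit semi-axes and a long semi-axis $L$ has sectional curvature $L^2$ at its tips, so its curvature is not bounded uniformly in $L$.} Klingenberg's estimate $\mathrm{inj}\geq\pi/\sqrt{\max\sec}$ for positively curved even-dimensional spheres \cite{Kli} then bounds the injectivity radius from below. In what follows, all constants are independent of $a$ and $b$.\\

Let $(g^{a,b}_t)_{t\in[0,T)}$ be the maximal Ricci flow starting from $g^{a,b}$. It is $G$-invariant. By Hamilton's theorems \cite{Ham3d,Ham4d}, a closed flow in dimension $3$ or $4$ that starts with $\Rm>0$ keeps this property and shrinks to a point in finite time, converging to constant curvature after rescaling. By the usual short time estimates there is a constant $\tau>0$ such that $T>\tau$ and $|\nabla^k\Rm|\leq C_k$ for $t\leq\tau$.\\

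Away from the circle $\{y=0\}$, the $\mathrm{O}_3$-symmetry makes each time-slice a warped product $h+\varphi^2g_{S^2}$ over an open disc $D$. We set $\varphi=0$ on that circle. The planes tangent to the orbits have sectional curvature $(1-|\nabla\varphi|^2)/\varphi^2$, and $\partial_t\varphi=-\Ric(e,e)\varphi$ for any unit vector $e$ in such a plane. Therefore
\begin{equation}\label{eq_phi}
|\nabla\varphi|\leq 1,\qquad \partial_t\varphi\leq 0,\qquad \varphi\leq 1.
\end{equation}
The central sphere is the fixed point set of $\mathbb{Z}_2^2$, so it is totally geodesic. Its radius $r(t)=\varphi(p,t)$ thus satisfies $r^{-2}\leq\Ric(e,e)\leq R/2$ at $p$, that is,
\begin{equation}\label{eq_r}
2\leq-\tfrac{d}{dt}r^2\leq r^2R(p,t).
\end{equation}
As $r(0)=1$, this gives $T\leq 1/2$. By Perelman's theorem \cite[Section 4]{Per1}, all our flows are therefore $\kappa$-noncollapsed at scales $\leq 1$ with one $\kappa>0$.\\

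We will use Hamilton's strong maximum principle \cite[Sections 8 and 9]{Ham4d}, whose proof is local. It says that along a connected Ricci flow with $\Rm\geq0$, at all times after the initial one, the image of $\Rm$ equals the holonomy algebra, and that in evolving orthonormal frames this algebra is nondecreasing in time. On a time interval where it is constant, the de Rham splitting of a complete simply connected flow is independent of time.\\

The first estimate is analogous to one of Angenent-Knopf \cite{AK} for rotationally symmetric flows.

\begin{claim}[curvature estimate]\label{claim_curv}
We have $\varphi^2R\leq C$ on $S^4\times[0,T)$.
\end{claim}

\begin{proof}
Otherwise there are flows in our family and points $(q_i,t_i)$ such that
\begin{equation}
\rho_i^2:=(\varphi^2R)(q_i,t_i)=\max_{S^4\times[0,t_i]}\varphi^2R\to\infty.
\end{equation}
Then $R(q_i,t_i)\to\infty$, so $t_i\geq\tau$ for large $i$. Shift $t_i$ to $0$ and rescale so that $R(q_i,0)=1$ and $\varphi(q_i,0)=\rho_i$. By \eqref{eq_phi}, on the ball $B_0(q_i,\rho_i/2)$ we have $\varphi\geq\rho_i/2$, and hence $R\leq 4$, at all times $t\leq0$. By Hamilton's compactness theorem \cite{HamC}, a subsequence converges to a $\kappa$-solution.

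On balls of fixed radius around $q_i$, the final time-slices are $(1+o(1))$-bi-Lipschitz to the products $(D,h_i)\times S^2(\rho_i)$, and $\partial D$ is at distance at least $\rho_i$ from $q_i$. So the final slice of the limit is the product of a noncompact surface with $\mathbb{R}^2$. By the strong maximum principle, the universal cover splits in the same way at all earlier times. This is impossible, since the round sphere is the only simply connected 2d $\kappa$-solution \cite[Corollary 11.3]{Per1}.
\end{proof}

Now take any sequence of flows $g^i_t$ in our family, with extinction times $T_i$, and any numbers $0<\delta_i\leq T_i$. Put
\begin{equation}
\tilde g^i_t=\delta_i^{-1}g^i_{T_i+\delta_it},\qquad
I=\begin{cases}(-\infty,0)&\text{if }\delta_i\to0,\\ [-1,0)&\text{otherwise.}\end{cases}
\end{equation}

\begin{claim}[limit flows]\label{claim_lim}
A subsequence of $(S^4,\tilde g^i_t,p)$ converges in the pointed smooth sense to a Ricci flow $(M,g_t,p)_{t\in I}$ with $\Rm\geq0$. Each time-slice is complete and contains a contractible closed geodesic, and
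\begin{equation}\label{eq_typeI}
C^{-1}\leq|t|R(p,t)\leq C.
\end{equation}
\end{claim}

\begin{proof}
We first consider the flows before rescaling. Since $r\to0$ as $t\to T$, inequality \eqref{eq_r} and Claim \ref{claim_curv} (curvature estimate) give
\begin{equation}\label{eq_rT}
2(T-t)\leq r(t)^2\leq C(T-t),\qquad 2\leq r(t)^2R(p,t)\leq C.
\end{equation}
Fix $t<T$ and let $\rho=\sqrt{T-t}$. For every $s\leq t$ we have $\varphi\geq\rho/2$, and hence $R\leq C\rho^{-2}$, on $B_s(p,\rho/2)$ at time $s$. Noncollapsing gives $\mathrm{Vol}_sB_s(p,\rho)\geq c\rho^4$.

Recall from \cite[Corollary 11.6(a)]{Per1}, see also \cite{KL}, that if a closed 4d flow with $\Rm\geq0$ satisfies $\mathrm{Vol}_sB_s(p,r_0)\geq wr_0^4$ for all $s\in[0,t]$, then $R(\cdot,t)\leq C(w)(r_0^{-2}+t^{-1})$ on $B_t(p,r_0/4)$. Recall also that $sR(q,s)$ is nondecreasing in $s$ by Hamilton's Harnack inequality \cite{HamH}. Taking $r_0=4A\rho$ with $A\geq1$, and using the short time bounds at times $\leq\tau$, we obtain
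\begin{equation}\label{eq_bcbd}
R\leq\frac{C(A)}{T-t}\quad\text{on }B_t\big(p,A\sqrt{T-t}\big)\times[0,t].
\end{equation}

This estimate is scale invariant. Together with noncollapsing, Shi's estimates and the short time derivative bounds, it allows us to apply the local version of Hamilton's compactness theorem \cite[Appendix E]{KL}. The limit is complete at time $-1$, and hence at earlier times. It is also complete at each $t\in(-1,0)$, because by \eqref{eq_bcbd} the metrics $\tilde g^i_{-1}$ and $\tilde g^i_t$ are equivalent on $\tilde g^i_t$-balls of fixed radius around $p$, uniformly in $i$.

Finally, \eqref{eq_rT} yields \eqref{eq_typeI}. It also shows that at each time the central spheres subconverge to a totally geodesic immersed round $2$-sphere. Its great circles are contractible closed geodesics.
\end{proof}

\section{Construction of the ovals}\label{sec3}

We now show how the Ricci gap produces the ovals.

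\begin{proof}[Proof of Theorem \ref{thm_ovals}]
Fix $\mu\in(0,1)$. We first arrange \eqref{eq_max} for the approximating flows.

\begin{claim}[prescribed gap]\label{claim_gap}
For every small $a>0$ there is some $b\in[a,1]$ such that $g^{a,b}_t$ satisfies $\max_t\gamma(p,t)=\mu$.
\end{claim}

\begin{proof}
Let $m(b)=\sup_t\gamma(p,t)$, computed for $g^{a,b}_t$. By symmetry, $\Ric$ at $p$ has the $x_1$- and $x_2$-directions as eigendirections and is a multiple of the metric on $T_pS$. If $b=a$, then exchanging $x_1$ and $x_2$ is an isometry at all times. So the eigenvalues come in pairs, and $m(a)=0$. If $b=1$, then the initial hypersurface has principal curvatures $a,1,1,1$ at $p$, and hence Ricci eigenvalues $3a,2+a,2+a,2+a$. Thus, for small $a$,
\begin{equation}
m(1)\geq\frac{1-a}{1+a}>\mu.
\end{equation}

To see that $m$ is continuous, let $\Rm^\circ$ be the curvature operator minus its constant curvature part. For every small $\eps>0$, the pinching condition
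\begin{equation}\label{eq_pinch}
|\Rm^\circ|\leq\eps R
\end{equation}
is preserved along closed Ricci flows with $R>0$ by Huisken \cite[Section 3]{Hui}, and it implies $\gamma\leq C\eps$. Given $b$, choose a time $t_0$ at which $g^{a,b}_t$ satisfies \eqref{eq_pinch} strictly. As $b'\to b$, the flows $g^{a,b'}_t$ converge smoothly to $g^{a,b}_t$ on $[0,t_0]$, and so eventually satisfy \eqref{eq_pinch} for all $t\geq t_0$. Hence $\limsup_{b'\to b}|m(b')-m(b)|\leq C\eps$, which proves continuity.

It follows that $m(b)=\mu$ for some $b$. The supremum is attained because $\gamma(p,t)\to0$ as $t\to T$.
\end{proof}

\begin{claim}[compactness criterion]\label{claim_cpt}
If a limit flow from Claim \ref{claim_lim} satisfies $0<\sup_t\gamma(p,t)<1$, then $M$ is compact and $\Rm>0$ for $t$ near $0$.
\end{claim}

\begin{proof}
Pass to the universal cover $\tilde M$, whose time-slices still contain closed geodesics. By Gromoll-Meyer \cite{GM}, a complete manifold of positive sectional curvature that contains a closed geodesic is compact. So it suffices to show that the holonomy algebra $\mathfrak h$ of $(\tilde M,g_t)$, which is constant for $t$ near $0$, equals $\mathfrak{so}_4=\mathfrak{su}_2\oplus\mathfrak{su}_2$. A proper subalgebra is either contained in a copy of $\mathfrak u_2$, or it projects onto both factors and is the stabilizer $\mathfrak{so}_3$ of a vector.

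If $\mathfrak h\subseteq\mathfrak u_2$, then the same holds at earlier times. The flow is then K\"ahler, so $\gamma\equiv0$, contrary to our assumption.

If $\mathfrak h=\mathfrak{so}_3$, then for $t$ near $0$ the flow is a product $\mathbb{R}\times N^3$, where $N$ has positive curvature. A closed geodesic lies in a slice, so $N$ is compact. By \eqref{eq_typeI} the flow on $N$ becomes singular at time $0$, and by Hamilton's theorem it becomes round. Hence $\gamma(p,t)\to1$ as $t\to0$, again contrary to our assumption.
\end{proof}

Choose $a_i\to0$. Claim \ref{claim_gap} (prescribed gap) provides flows $g^i_t=g^{a_i,b_i}_t$ and times $t_i\in[0,T_i)$ with
\begin{equation}
\gamma(p,t)\leq\gamma(p,t_i)=\mu\qquad\text{for all }t\in[0,T_i).
\end{equation}
We must have $T_i-t_i\to0$. Otherwise, along a subsequence, the times $(t_i-T_i)/T_i$ converge in $[-1,0)$. The limit flow with $\delta_i=T_i$ then satisfies \eqref{eq_max}, so it is compact by Claim \ref{claim_cpt} (compactness criterion). But the diameters of the initial metrics tend to infinity.

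We can therefore take $\delta_i=T_i-t_i$ and obtain an ancient limit flow $(M,g^\mu_t,p)_{t<0}$ with
\begin{equation}\label{eq_limgap}
\gamma(p,t)\leq\gamma(p,-1)=\mu\qquad\text{for all }t<0.
\end{equation}
By the same criterion $M$ is compact, and thus diffeomorphic to $S^4$. The flow is $\kappa$-noncollapsed at all scales since $\delta_i\to0$. By \eqref{eq_typeI} and the strong maximum principle it has $R>0$, and it becomes extinct at time $0$. By Arzel\`a-Ascoli, the $G$-actions subconverge smoothly to an isometric action on $M$, in which $\mathbb{Z}_2^2$ fixes $p$. As $C^1$-close actions of a compact group on a closed manifold are conjugate \cite{Pal}, we can identify it with the standard action on $S^4$, with $p\in S$. Thus $g^\mu_t$ is a $G$-invariant $\kappa$-solution satisfying \eqref{eq_max}.\\

Next, we determine the tangent flows at $-\infty$. Let $\ell$ be the reduced distance from any fixed space-time point. By \cite[Proposition 11.2]{Per1}, the blowdowns of a $\kappa$-solution centered at minimum points of $\ell$ subconverge smoothly to nonflat gradient shrinkers. These are the tangent flows at $-\infty$ in Bamler's sense \cite{Bam,CMZ}. We may center the blowdowns at $p$ instead. Indeed, testing with curves that run to $p$ and then stay there, we see from \eqref{eq_typeI} that $\ell(p,t)$ stays bounded as $t\to-\infty$, and on a $\kappa$-solution one has $d_t(p,q)^2\leq C|t|(1+\ell(p,t)+\ell(q,t))$ for very negative $t$ \cite[Chapter 9]{MT}.

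By \cite[Corollary 3]{MW}, a nonflat shrinker with nonnegative sectional curvature is compact or is a quotient of $\mathbb{R}^k\times N$, where $k\geq1$ and $N$ is a compact simply connected shrinker with $\Ric>0$. Here $\dim N\leq3$, so $N$ is round. This leaves three cases.
\begin{itemize}
\item The shrinker is compact. Then it is diffeomorphic to $S^4$, so it is neither K\"ahler nor a product. It thus has $\Rm>0$ and is round. For every $\eps>0$, the flow $g^\mu_t$ then satisfies \eqref{eq_pinch} at some very negative time, and hence at time $-1$. This contradicts $\gamma(p,-1)=\mu>0$.
\item The shrinker is a quotient of $\mathbb{R}\times S^3$. Then $\gamma(p,t)\to1$ along a sequence of times, which contradicts \eqref{eq_limgap}.
\item The shrinker is $(\mathbb{R}^2\times S^2)/\Gamma$. The group $\Gamma$ preserves the soliton potential, so it acts freely on its minimum set $\{0\}\times S^2$. If $\Gamma$ were nontrivial, the shrinker, and hence $S^4$, would contain an embedded $\mathbb{R}P^2$ whose normal bundle becomes trivial on the double cover. But every embedded $\mathbb{R}P^2\subset S^4$ has normal Euler number $\pm2$ \cite{Mas}.
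\end{itemize}
So every tangent flow at $-\infty$ is a round shrinking $\mathbb{R}^2\times S^2$.\\

It remains to distinguish the solutions. Suppose that $g^\mu_t$ and $g^{\mu'}_t$ agree up to diffeomorphism, time shift and parabolic rescaling. Their central spheres are then two closed totally geodesic surfaces in the same flow, and the function $q\mapsto\max_t\gamma(q,t)$ equals $\mu$ on one and $\mu'$ on the other. At late times the sectional curvature is positive. By Frankel's theorem \cite{Fra}, any two closed totally geodesic surfaces in a closed connected positively curved 4-manifold intersect. Hence $\mu=\mu'$.
\end{proof}

\end{document}
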